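\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\B}{\mathbb{B}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}{Question}

\title[The Boolean Complex and the Least Missing Letter]{Homotopy Type of the Boolean Complex via the Least Missing Letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The boolean complex of a graph has one cell for each commutation class of words in distinct vertices. Ragnarsson and Tenner showed that it is homotopy equivalent to a wedge of top dimensional spheres, whose number obeys a recursion on edges. This paper gives a short proof of their theorem. Each non-maximal cell lies in a cone whose apex is the least letter that the cell omits. These cones are nested, so the codimension one skeleton contracts inside the complex. The recursion is then read off from the Euler characteristic. No matching, shelling, or induction on the graph is needed. The same argument shows that the boolean complex of involutions of any finitely generated Coxeter system is homotopy equivalent to a wedge of top dimensional spheres.
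\end{abstract}

\maketitle

\section{Introduction}

In a Coxeter system $(W,S)$ with $S$ finite, the products of distinct generators form a simplicial poset under the Bruhat order. The cell complex with this face poset is the \emph{boolean complex} of $(W,S)$. It depends only on which generators commute, so it can be built from the unlabeled Coxeter graph $G$, and it is denoted $\Delta(G)$. Every finite simple graph occurs in this way. Complete graphs give the complex of injective words.

\begin{example}\label{ex:path}
Let $G$ be the path with edges $\{1,2\}$ and $\{2,3\}$, so that only $1$ and $3$ commute. Then $\Delta(G)$ has three vertices, the five edges $12$, $21$, $23$, $32$, $13=31$, and the four triangles $123$, $132=312$, $213=231$, $321$. It is homotopy equivalent to $S^2$.
\end{example}

Ragnarsson and Tenner \cite{rt} proved that $\Delta(G)$ always has the homotopy type of a wedge of top dimensional spheres, and found a recursion for the number of spheres. We give a new proof of both statements. It rests on one observation: when a proper subset of an ordered alphabet is enlarged, its least missing letter either joins the subset or remains the least missing letter.

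Section~\ref{section:definitions} defines the complex and describes the earlier proofs, and Section~\ref{section:main} states the theorem. Section~\ref{section:carriers} recalls two textbook facts from topology. The proof is in Section~\ref{section:proof}. Section~\ref{section:corollaries} applies it to other complexes of words, and Section~\ref{section:questions} raises a question about them.

\section{Motivation and definitions}\label{section:definitions}

Throughout, $G$ is a finite simple graph with vertex set $V$, and $n=|V|$. The subgraph induced on $U\subseteq V$ is $G[U]$. A \emph{word} is a sequence, possibly empty, of distinct elements of $V$.

\begin{defn}
A \emph{swap} interchanges two consecutive letters of a word that are not adjacent in $G$. The \emph{boolean ideal} $\B(G)$ is the set of classes of words under the equivalence relation generated by swaps. It is ordered by setting $\tau\le\sigma$ when a word in $\tau$ can be obtained by deleting letters from a word in $\sigma$.
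\end{defn}

The words in a class $\sigma=[w]$ all use the same set of letters, called the \emph{support} $\supp\sigma$. We need two operations on classes.
\begin{itemize}
\item \emph{Restriction:} for $U\subseteq V$, the class $\sigma|_U$ is obtained by deleting from $w$ the letters outside $U$.
\item \emph{Prefixing:} for $s\in V\setminus\supp\sigma$, the class $s\sigma$ is $[sw]$.
\end{itemize}
Both are well defined, because each takes two words that differ by a swap to words that are equal or differ by a swap. The elements below $\sigma$ are therefore the classes $\sigma|_U$, one for each $U\subseteq\supp\sigma$, and $\B(G)$ is a simplicial poset.

\begin{defn}
The \emph{boolean complex} $\Delta(G)$ has one simplex with vertex set $\supp\sigma$ for each nonempty $\sigma\in\B(G)$. The face of this simplex spanned by $U$ is identified with the simplex of $\sigma|_U$.
\end{defn}

This is a regular cell complex of dimension $n-1$. We use the same symbol for a complex and its geometric realization, and cells are taken to be closed.

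We know of two earlier routes to the homotopy type of $\Delta(G)$. Ragnarsson and Tenner \cite{rt} construct a discrete Morse matching by induction on the number of edges, maintaining acyclicity and three further conditions at a chosen vertex. Jonsson and Welker \cite[Theorem~1.2]{jw} prove the stronger property of shellability, for a larger class of complexes. They order acyclic orientations by the least vertex reachable from each vertex, show that every cell has a unique extremal extension, and deduce a partition of the face poset into intervals. On that route the recursion needs a separate argument. For complete graphs, the homology was found by Farmer \cite{farmer} and the homotopy type by Bj\"orner and Wachs \cite{bw}. Later proofs in that case include the homological ones of Kerz \cite{kerz} and Gan \cite{gan}, and the topological one of Randal-Williams \cite[Proposition~3.2]{orw}.

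The proof below does not order, match, or filter the cells of $\Delta(G)$, except by dimension. Several of its ingredients are familiar. Prefixing an unused letter is the standard way to cone off injective words; see \cite{kerz,gan}. Kozlov and Meshulam \cite[Section~3.3]{km} use least atoms in a similar spirit to contract chains in geometric lattices. The two counting facts in Lemma~\ref{lem:count} are classical. What we have not found elsewhere, even for complete graphs, is the nested family of cones in Proposition~\ref{prop:wedge}.

\section{Main result}\label{section:main}

We follow the notation of \cite{rt}. A wedge of $b$ spheres of dimension $r$ is written $b\cdot S^r$, and is a point if $b=0$. The edgeless graph on $n$ vertices is $\delta_n$, and the graph consisting of a single edge is $A_2$.

\begin{defn}
Let $e=\{s,t\}$ be an edge of $G$. The graph $G-e$ is $G$ without the edge $e$. The graph $G/e$ is the simple graph in which $s$ and $t$ are replaced by one vertex, adjacent to every other vertex that was adjacent to $s$ or $t$. The graph $G-[e]$ is $G[V\setminus\{s,t\}]$.
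\end{defn}

\begin{thm}[Ragnarsson and Tenner \cite{rt}]\label{thm:main}
Let $G$ be a finite simple graph with $n\ge1$ vertices. Then
\[
\Delta(G)\simeq\beta(G)\cdot S^{n-1}
\]
for some integer $\beta(G)\ge0$. Whenever $e$ is an edge with $G-[e]$ nonempty,
\begin{equation}\label{eqn:recursion}
\beta(G)=\beta(G-e)+\beta(G/e)+\beta(G-[e]).
\end{equation}
Together with the values $\beta(A_2)=1$ and $\beta(\delta_n)=0$, this recursion determines $\beta$.
\end{thm}

\section{Carriers and connectivity}\label{section:carriers}

The two lemmas in this section are standard, and we include their proofs for completeness. The first is the carrier lemma; see \cite[Lemma~10.1]{bjorner}.

\begin{lem}\label{lem:carrier}
Let $K$ be a finite regular cell complex and $X$ a space. Suppose that each cell $\sigma$ of $K$ is assigned a contractible subspace $C(\sigma)\subseteq X$, with $C(\tau)\subseteq C(\sigma)$ whenever $\tau$ is a face of $\sigma$. If two maps $f,g\colon K\to X$ both send every $\sigma$ into $C(\sigma)$, then they are homotopic.
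\end{lem}

\begin{proof}
Define the homotopy on the balls $\sigma\times[0,1]$, with values in $C(\sigma)$, in order of increasing dimension. On the boundary of such a ball it is already prescribed by $f$, $g$, and the proper faces of $\sigma$, and there it takes values in $C(\sigma)$. It extends over the ball because $C(\sigma)$ is contractible.
\end{proof}

\begin{lem}\label{lem:spheres}
Let $X$ be a finite CW complex of dimension $d\ge1$. If the inclusion of its $(d-1)$-skeleton is homotopic to a constant map, then $X\simeq b\cdot S^d$ for some $b\ge0$.
\end{lem}

\begin{proof}
By cellular approximation, $X$ is $(d-1)$-connected. If $d=1$, then $X$ is a connected graph, and we collapse a spanning tree. If $d\ge2$, the Hurewicz theorem represents a basis of the free abelian group $H_d(X)$ by a map $b\cdot S^d\to X$. This map is a homology isomorphism between simply connected CW complexes, and hence a homotopy equivalence. (See Theorems~4.8 and~4.32 and Corollary~4.33 of \cite{hatcher}.)
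\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{section:proof}

\subsection{Contracting the skeleton}

For $U\subseteq V$, let $\Delta_U$ be the subcomplex of cells whose support is contained in $U$. For $s\in V\setminus U$, let $s*\Delta_U$ consist of the vertex $s$ and the cells $\sigma$ and $s\sigma$ for $\sigma\in\Delta_U$. The cells $s\sigma$ are distinct, since $(s\sigma)|_U=\sigma$, and the faces of $s\sigma$ are the classes $\tau$ and $s\tau$ with $\tau\le\sigma$. Thus $s*\Delta_U$ is a subcomplex of $\Delta(G)$, and it is the cone over $\Delta_U$ with apex $s$. In particular, it is contractible.

\begin{prop}\label{prop:wedge}
If $n\ge1$, then $\Delta(G)\simeq\beta(G)\cdot S^{n-1}$ for some integer $\beta(G)\ge0$.
\end{prop}

\begin{proof}
If $n=1$, the complex is a point. Suppose that $n\ge2$, and label the vertices of $G$ as $1,\ldots,n$. The $(n-2)$-skeleton $K$ of $\Delta(G)$ consists of the cells that omit at least one letter. For such a cell $\sigma$, set
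\[
C(\sigma)=m*\Delta_U,\qquad\text{where } U=\supp\sigma \text{ and } m=\min(V\setminus U).
\]
Let $\tau$ be a face of $\sigma$, with support $T\subseteq U$ and least missing letter $\ell$.
\begin{itemize}
\item If $\ell\in U$, then $C(\tau)=\ell*\Delta_T\subseteq\Delta_U\subseteq C(\sigma)$.
\item If $\ell\notin U$, then $\ell=m$, since all letters smaller than $\ell$ lie in $T\subseteq U$. Hence $C(\tau)=m*\Delta_T\subseteq C(\sigma)$.
\end{itemize}
The cone $C(\sigma)$ contains $\sigma$. It also contains the vertex $1$, because either $1\in U$ or $m=1$. By Lemma~\ref{lem:carrier}, the inclusion $K\hookrightarrow\Delta(G)$ is homotopic to the constant map at the vertex $1$. Now apply Lemma~\ref{lem:spheres}.
\end{proof}

\begin{example}
In Example~\ref{ex:path}, the cone assigned to the edge $13$ is the triangle $213$. The cones assigned to its endpoints $3$ and $1$ are the sides $13$ and $21$ of that triangle. These illustrate the first and second cases above, respectively.
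\end{example}

\subsection{Counting the cells}

Let $a(H)$ be the number of acyclic orientations of a graph $H$, which is $1$ when $H$ has no vertices. Part (a) of the next lemma belongs to the theory of partially commuting words \cite{cf}, and appears in \cite[Section~3]{jw}. Part (b) is in Stanley's paper \cite{stanley}.

\begin{lem}\label{lem:count}\
\begin{enumerate}
\item[(a)] Exactly $a(G[U])$ elements of $\B(G)$ have support $U$.
\item[(b)] If $e=\{s,t\}$ is an edge of a finite simple graph $H$, then $a(H)=a(H-e)+a(H/e)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Given a word with letter set $U$, direct each edge of $G[U]$ from its earlier letter to its later one. This orientation is acyclic and is unchanged by swaps. Every acyclic orientation arises in this way, from any of its linear extensions. If $w$ and $w'$ give the same orientation, then the first letter of $w$ is preceded in $w'$ by none of its neighbors, so it can be swapped to the front of $w'$. Repeating this with the remaining letters turns $w'$ into $w$.

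(b) An acyclic orientation of $H-e$ cannot have directed paths both from $s$ to $t$ and from $t$ to $s$. It extends to exactly one acyclic orientation of $H$ if it has one kind of path, and to exactly two if it has neither. In the latter case, the edges joining a common neighbor to $s$ and $t$ both point toward that neighbor or both point away from it, so the orientation descends to $H/e$. An orientation of $H/e$ has a directed cycle exactly when its lift to $H-e$ has a directed cycle or a directed path between $s$ and $t$. Hence $a(H/e)$ orientations have two extensions.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:wedge}. It shows that the reduced Euler characteristic of $\Delta(G)$ is $(-1)^{n-1}\beta(G)$. Counting cells by Lemma~\ref{lem:count}(a), we obtain
\begin{equation}\label{eqn:euler}
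\beta(G)=\sum_{U\subseteq V}(-1)^{n-|U|}\,a(G[U]).
\end{equation}
Thus $\beta(\delta_n)=(1-1)^n=0$ and $\beta(A_2)=1-2+2=1$.

Let $e=\{s,t\}$ be an edge with $G-[e]$ nonempty. The sums \eqref{eqn:euler} for $G$ and $G-e$ differ only in the terms with $s,t\in U$, so Lemma~\ref{lem:count}(b) gives
\[
\beta(G)-\beta(G-e)=\sum_{\{s,t\}\subseteq U\subseteq V}(-1)^{(n-1)-(|U|-1)}\,a(G[U]/e).
\]
The right side is the part of the sum \eqref{eqn:euler} for $G/e$ indexed by the sets that contain the merged vertex. The rest of that sum is
\[
\sum_{U\subseteq V\setminus\{s,t\}}(-1)^{(n-1)-|U|}\,a(G[U])=-\beta(G-[e]).
\]
Therefore $\beta(G/e)=\beta(G)-\beta(G-e)-\beta(G-[e])$, which is \eqref{eqn:recursion}.

Finally, \eqref{eqn:recursion} applies to every nonempty graph other than $A_2$ and the graphs $\delta_n$, and the three graphs on its right side have fewer edges than $G$. So the recursion and the initial values determine $\beta$.
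\end{proof}

\section{Corollaries to the proof}\label{section:corollaries}

The graph entered the construction of $\Delta(G)$ and the proof of Proposition~\ref{prop:wedge} only through the fact that support, restriction, and prefixing are well defined on classes. The same proof therefore gives a more general statement.

\begin{cor}\label{cor:general}
Let $\approx$ be an equivalence relation on the words in an alphabet $V$ of size $n\ge1$. Suppose that whenever $w\approx w'$, the two words have the same letters, $w|_U\approx w'|_U$ for all $U\subseteq V$, and $sw\approx sw'$ for every letter $s$ not in $w$. Then the classes form a simplicial poset whose cell complex is homotopy equivalent to a wedge of $(n-1)$-spheres.
\end{cor}

By reversing all words, the condition $sw\approx sw'$ can be replaced by $ws\approx w's$.

Hultman and Umutabazi \cite{hu} introduced the \emph{boolean complex of involutions} of a Coxeter system $(W,S)$. Its face poset consists of the involutions whose principal ideals, in the Bruhat order on involutions, are boolean. They show in \cite[Section~2.3]{hu} that this is the poset of words in distinct letters of $S$, ordered by deletion, modulo two kinds of moves. These are the swaps for the Coxeter graph, and the interchange of the first two letters $s,t$ of a word when $st$ has order $3$. Using discrete Morse theory, they obtain the following conclusion for a class of systems that includes all finite ones.

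\begin{cor}
For every Coxeter system $(W,S)$ with $S$ finite and nonempty, the boolean complex of involutions is homotopy equivalent to a wedge of $(|S|-1)$-spheres.
\end{cor}

\begin{proof}
Suppose that two words differ by one of the moves. Their restrictions to any set of letters are equal or differ by the same move. After a new letter is appended on the right, the words still differ by that move. Hence the reversed form of Corollary~\ref{cor:general} applies.
\end{proof}

\section{Further questions}\label{section:questions}

The contraction of the skeleton works in the generality of Corollary~\ref{cor:general}, but the recursion used a description of the cells that is special to $\Delta(G)$.

\begin{question}
Does the number of spheres for the boolean complex of involutions satisfy an analogue of \eqref{eqn:recursion} for all Coxeter graphs? Recurrences for certain graphs that end in a path are given in \cite{hu}.
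\end{question}

\begin{thebibliography}{99}

\bibitem{bjorner} A.~Bj\"orner, Topological methods, in \textit{Handbook of Combinatorics}, Elsevier, Amsterdam, 1995, 1819--1872.

\bibitem{bw} A.~Bj\"orner and M.~Wachs, On lexicographically shellable posets, \textit{Trans.~Amer.~Math.~Soc.} \textbf{277} (1983), 323--341.

\bibitem{cf} P.~Cartier and D.~Foata, \textit{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Mathematics 85, Springer, Berlin, 1969.

\bibitem{farmer} F.~D.~Farmer, Cellular homology for posets, \textit{Math.~Japon.} \textbf{23} (1978/79), 607--613.

\bibitem{gan} W.~L.~Gan, Complex of injective words revisited, {\tt arXiv:1608.04496}.

\bibitem{hatcher} A.~Hatcher, \textit{Algebraic Topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{hu} A.~Hultman and V.~Umutabazi, Boolean complexes of involutions, {\tt arXiv:2109.05832}.

\bibitem{jw} J.~Jonsson and V.~Welker, Complexes of injective words and their commutation classes, \textit{Pacific J.~Math.} \textbf{243} (2009), 313--329.

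\bibitem{kerz} M.~C.~Kerz, The complex of words and Nakaoka stability, \textit{Homology Homotopy Appl.} \textbf{7} (2005), 77--85.

\bibitem{km} D.~N.~Kozlov and R.~Meshulam, Quantitative aspects of acyclicity, {\tt arXiv:1802.03210}.

\bibitem{rt} K.~Ragnarsson and B.~E.~Tenner, Homotopy type of the boolean complex of a Coxeter system, \textit{Adv.~Math.} \textbf{222} (2009), 409--430.

\bibitem{orw} O.~Randal-Williams, Homological stability for unordered configuration spaces, \textit{Q.~J.~Math.} \textbf{64} (2013), 303--326.

\bibitem{stanley} R.~P.~Stanley, Acyclic orientations of graphs, \textit{Discrete Math.} \textbf{5} (1973), 171--178.

\end{thebibliography}
\end{document}
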